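\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathsf I}
\newcommand{\Half}{\mathsf H}
\newcommand{\Bulk}{\mathsf B}
\newcommand{\Fix}{\mathsf S}
\newcommand{\nor}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A classification of translation invariant invertible states\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
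\maketitle

\begin{abstract}
Translation invariant invertible states of $d$-dimensional quantum spin systems are expected to be classified by one strong index and $2^d-1$ weak indices, each of which is a phase without translation symmetry in dimension at most $d$. This is the crystalline equivalence principle for the translation group. We prove it in every dimension and for every compact on-site symmetry group $G$, the indices being taken modulo states that live on a half-space. The unit cell is kept fixed and may be much smaller than the correlation length. One step of the proof applies to all space groups: a phase that becomes trivial for a subgroup of index $n$ has an order dividing a power of $n$.
\end{abstract}

\section{Introduction}

A state of a quantum spin system is invertible if a local evolution can turn it into a product state, once a suitable second state has been placed on top of it \cite{Kitaev13}. Symmetry protected states are the best known examples. When the only symmetry is an on-site group $G$, a classification of the latter by group cohomology was proposed in \cite{CGLW}. For finite $G$, the invertible phases are known in $d=1$ \cite{KSY}. For $d=2$, see \cite{Ogata} for an index and \cite{Bols} for its completeness on states with a symmetric entangler.

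In this paper we ask what changes when lattice translations are imposed as well. New phases appear, since one can stack copies of a lower-dimensional state periodically. The expectation is that nothing else happens. The group of translation invariant phases in dimension $d$ should then be
\begin{equation}\label{eq:conj}
\bigoplus_{k=0}^d\ \big(\text{phases in dimension $k$ without translation symmetry}\big)^{\oplus\binom dk}.
\end{equation}
The component with $k=d$ is called the strong index and the others are called weak. For free fermions this formula is found in \cite{Kitaev09}, and for matrix product states in \cite{CGW}. It was proposed for interacting systems in \cite{CGLW,Xiong}, and it is the translation case of the crystalline equivalence principle of Thorngren and Else \cite{TE}. The real-space arguments for that principle suppose that the unit cell is much larger than the correlation length. This restriction is made explicit in \cite{ET}, and the exhaustiveness of the resulting list of phases is left as a conjecture in \cite{HSHH}.

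Two rigorous works are closest to ours. Jappens \cite{Jappens} constructed the weak indices of short-range entangled states for $d=2$ and finite $G$, and conjectured the split exact sequences that lead to \eqref{eq:conj}. Kubota \cite{Kubota} treats all dimensions and all crystallographic groups, in a setting that differs technically from ours. He shows that the expected answer is a direct summand of the group of phases. These results leave open whether two states with the same indices are in the same phase.

Our main result, Theorem \ref{thm:main}, is the isomorphism \eqref{eq:conj} for all $d$ and all compact $G$. The phases without translation symmetry are understood up to interfaces, see Section \ref{sec:bulk}. We do not have to know what these phases are, so the theorem also covers chiral states and states beyond group cohomology. It implies that each of them has a translation invariant representative and, if $G$ is a Lie group, that there are only countably many. Theorem \ref{thm:space} contains what we can say for general space groups. We do not classify the torsion that is due to the point group, and we treat neither fermions nor anti-unitary symmetries.

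Let us describe the idea. We start from the method by which Bachmann, De Roeck, Fraas and Jappens \cite{BDFJ} classify loops of states on spin chains. They cut the system at points a large distance $R$ apart, identify what is left at a cut as the only obstruction, and remove the errors, of size $O(R^{-\infty})$, by perturbation theory. We cut a translation invariant state along hyperplanes in the same spirit. If its strong index vanishes, it turns into a stack of slabs. The cuts, however, enlarge the period from $1$ to $R$.

The new step repairs this. There are $R$ translates of the disentangling evolution, and we would like to apply one of them to each of $R$ copies of the state. No assignment of translates to copies is translation invariant. We therefore let the assignment depend on position, and we read it off from ancillas in a symmetric product state. The state is then disentangled except at the domain walls of a random field. When this is repeated with independent fields, defects survive only where all the domain walls meet. After a number $m$ of steps that depends only on $d$, they are rare enough for perturbation theory. The price is that we have used $R^m$ copies of the state. But the same argument works for $R+1$, and $R^m$ and $(R+1)^m$ are coprime.

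Several ingredients have ancestors elsewhere. Large-scale control is combined with induction from subgroups of finite index in the work of Farrell and Hsiang \cite{FH}. Fluctuating domain walls are used to construct phases in \cite{CLV}, and partitions by random priorities are standard in distributed computing \cite{LS}. The passage from a non-periodic system to a periodic one is in the spirit of \cite{HastingsTorus}.

Two auxiliary results may be useful in other contexts. An invertible state with a sufficiently low density of excitations can be emptied by a symmetric evolution (Proposition \ref{prop:round}), and an approximate tensor factor of an invertible state is close to an exact invertible state (Lemma \ref{lem:factor}).

\subsection*{Plan of the paper}
Section \ref{sec:setup} contains the setup. The results are in Sections \ref{sec:phases} and \ref{sec:weak}, and the general tools are in Sections \ref{sec:prelim} and \ref{sec:factors}. Sections \ref{sec:descent} to \ref{sec:periodic} carry out the three main steps, which are combined in Section \ref{sec:proofs}. The perturbative estimate is proved in the appendix.

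\section{Setup}\label{sec:setup}

\subsection{Algebras and symmetries}

We fix a compact group $G$ and a Euclidean norm $|\cdot|$ on $\mathbb R^d$. We write $B(y,r)$ for the set of sites of $\Z^d$ within distance $r$ of $y$, and $X^r$ for those within distance $r$ of a set $X$. The letter $\Gamma$ denotes a group of isometries that preserve $\Z^d$. It is a \emph{space group} if it contains the translations by $N\Z^d$ for some $N$. Every crystallographic group can be realized in this way. For groups of translations we use the standard norm.

A \emph{spin system} assigns to every $y\in\Z^d$ a finite-dimensional unitary representation $\mathcal H_y$ of $G$ and a $G$-invariant unit vector $\Omega_y$. Such a vector can always be provided by adding one level to each site. No bound on the dimensions is imposed. We denote the system and its quasi-local algebra by $\A$, and the subalgebra of a region $X$ by $\A_X$. The product state given by the $\Omega_y$ is the \emph{vacuum}. It is called $\phi$ on every system, and we set $\Pi_y^\perp=1-|\Omega_y\rangle\langle\Omega_y|$. A system \emph{lives on} $X$ if $\mathcal H_y=\mathbb C$ for $y\notin X$. Tensor products of systems are taken site by site, and their factors are called \emph{layers}.

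A \emph{$\Gamma$-system} also carries an action of $\Gamma$ by unitaries $\mathcal H_y\to\mathcal H_{\gamma y}$ that commute with $G$ and map $\Omega_y$ to $\Omega_{\gamma y}$.

\subsection{Almost local evolutions}

As in \cite{BDFJ}, a time-dependent interaction (TDI) is a collection of self-adjoint $H_S(t)\in\A_S$, indexed by finite sets $S$ and measurable in $t\in[0,1]$, such that
\[
\nor{H}_p=\sup_{t,y}\sum_{S\ni y}(1+\diam S)^p\|H_S(t)\|<\infty\qquad\text{for all }p\in\mathbb N.
\]
The terms $H_S(t)$ are \emph{always required to be $G$-invariant}. If the system lives on $X$, we label them by subsets of $X$. The TDI is $\Gamma$-invariant if $\gamma(H_S)=H_{\gamma S}$ for $\gamma\in\Gamma$.

The \emph{evolution} $\alpha_H$ is the value at $t=1$ of the solution of $\partial_t\alpha_t=\alpha_t\circ i[H(t),\cdot\,]$ with $\alpha_0=\mathrm{id}$. Products and inverses of evolutions are evolutions, by concatenation and reversal in time. Every evolution comes with a chosen TDI, and $\alpha|_X$ is generated by its terms with $S\subset X$.

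The exchange of two identical tensor factors equals $e^{i\pi P}$, where $P$ projects on the antisymmetric subspace. Therefore, exchanging two identical layers in any region is an evolution with an on-site TDI.

\subsection{States}

A \emph{$\Gamma$-state} is a pure state on a $\Gamma$-system that is invariant under $G$ and $\Gamma$.

\begin{definition}[Invertible state]
A $\Gamma$-state $\psi$ is \emph{$\Gamma$-invertible} if there are a $\Gamma$-state $\bar\psi$ and a $\Gamma$-invariant TDI $H$ such that
\begin{equation}\label{eq:inv}
\psi\otimes\bar\psi=\phi\circ\alpha_H .
\end{equation}
It is \emph{invertible} if this holds with $\Gamma$ replaced by the trivial group.
\end{definition}

Since $G$ is always retained, our invertible states are the $G$-invertible states of \cite{BDFJ}.

\section{Phases}\label{sec:phases}

\subsection{Stable equivalence}

\begin{definition}[$\Gamma$-equivalence]
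Two $\Gamma$-states $\psi$ on $\A$ and $\psi'$ on $\A'$ are \emph{$\Gamma$-equivalent} if
\[
\psi\otimes\phi\otimes\phi=(\phi\otimes\psi'\otimes\phi)\circ\alpha_H\qquad\text{on }\A\otimes\A'\otimes\B
\]
for some $\Gamma$-system $\B$ and some $\Gamma$-invariant TDI $H$. A state that is $\Gamma$-equivalent to a vacuum is \emph{$\Gamma$-trivial}.
\end{definition}

The classes $[\psi]$ form a commutative monoid under the tensor product, which we write additively. The classes of $\Gamma$-invertible states are its invertible elements. They form a group $\I_d(\Gamma)$, denoted by $\I_d$ when $\Gamma$ is trivial.

The class of a state does not change if we move its tensor factors by bounded distances in a $\Gamma$-equivariant way. Indeed, each factor can be exchanged with a vacuum ancilla at its destination. More generally, systems, states and TDIs can be pushed forward by any Lipschitz map of the sites whose fibers have bounded size. We use the following maps of a single coordinate $x_i$:
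\[
\text{blocking }F_i:x_i\mapsto\lfloor x_i/2\rfloor,\qquad
\text{reflection }\theta_i:x_i\mapsto-x_i,\qquad
\text{folding }\Phi_i^\pm:x_i\mapsto\pm|x_i|.
\]
The \emph{stack} $s_i\lambda$ of a $(d-1)$-dimensional state $\lambda$ has one copy of $\lambda$ on each hyperplane $x_i=k$, $k\in\Z$.

\subsection{Bulk phases}\label{sec:bulk}

Let $\Lambda$ be a group of translations parallel to the hyperplane $x_i=0$. The foldings $\Phi_i^\pm$ act on $\I_d(\Lambda)$. Their images consist of the classes of states that live on $\{\pm x_i\geq0\}$. We set
\[
\Half_i(\Lambda)=\Phi_i^+\I_d(\Lambda)+\Phi_i^-\I_d(\Lambda),
\]
and we write $\Half_i$ if $\Lambda$ is trivial.

\begin{definition}[Bulk phase]
The group of \emph{bulk phases} is $\Bulk_d=\I_d/(\Half_1+\dots+\Half_d)$.
\end{definition}

No spatial symmetry enters this definition. Two states that are joined by an invertible interface along a coordinate hyperplane have the same bulk phase, see Lemma \ref{lem:interface}. Thus $\Bulk_d$ is a version of the classification up to blending used in \cite{CGT}. A stack is the product of two half-stacks, so its bulk phase is zero.

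\subsection{Classification of translation invariant states}

\begin{theorem}[Classification]\label{thm:main}
Let $d\geq1$ and let $G$ be a compact group. For each $S\subset\{1,\dots,d\}$ there is a map $h_S$ from invertible $\Z^d$-states to $\Bulk_{d-|S|}$, such that
\begin{enumerate}
\item $h_\emptyset(\psi)$ is the bulk phase of $\psi$.
\item $h_S(\psi\otimes\psi')=h_S(\psi)+h_S(\psi')$.
\item $h_S(s_i\lambda)$ equals $h_{S\setminus\{i\}}(\lambda)$ if $i\in S$, and it vanishes otherwise.
\item Every element of $\bigoplus_S\Bulk_{d-|S|}$ equals $(h_S(\psi))_S$ for some $\psi$.
\item $\psi$ and $\psi'$ are $\Z^d$-equivalent if and only if $h_S(\psi)=h_S(\psi')$ for all $S$.
\end{enumerate}
In particular,
\[
\I_d(\Z^d)\cong\bigoplus_{k=0}^d\Bulk_k^{\oplus\binom dk}.
\]
\end{theorem}

\begin{corollary}\label{cor:count}
If $G$ is a compact Lie group, possibly finite or trivial, then $\I_d(\Z^d)$ and $\Bulk_d$ are countable.
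\end{corollary}

Theorem \ref{thm:main} does not assume that the inverse of $\psi$ is translation invariant. This comes for free, and it does so for all space groups.

\begin{theorem}[Space groups]\label{thm:space}
There is an integer $m$, depending only on $d$, such that the following holds for every space group $\Gamma$.
\begin{enumerate}
\item Every invertible $\Gamma$-state is $\Gamma$-invertible.
\item If two invertible $\Gamma$-states are $\Gamma'$-equivalent for a subgroup $\Gamma'$ of index $n$, then their tensor powers of order $n^m$ are $\Gamma$-equivalent.
\end{enumerate}
\end{theorem}

By (ii), equivalence for two subgroups of coprime indices implies $\Gamma$-equivalence. Hence $\Gamma$-phases can always be told apart using arbitrarily large unit cells. Moreover, the phases that become trivial when only the translations are kept are annihilated by a fixed power of the order of the point group.

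\section{Weak index}\label{sec:weak}

\subsection{One direction of translation}

Fix a coordinate $x=x_i$ with unit vector $e$, and a group $\Lambda$ of lattice translations parallel to $x=0$. Until Section \ref{sec:proofs} we drop the subscript $i$ and write $\Half=\Half_i(\Lambda)$. Theorem \ref{thm:main} will follow by iterating the next result, whose second map forgets the translation $e$.

\begin{theorem}\label{thm:exact}
The sequence
\[
0\longrightarrow\I_{d-1}(\Lambda)\overset{s}{\longrightarrow}\I_d(\Lambda+\Z e)\longrightarrow\I_d(\Lambda)/\Half\longrightarrow0
\]
is exact. It is split by the homomorphism $w:\I_d(\Lambda+\Z e)\to\I_{d-1}(\Lambda)$ defined by
\begin{equation}\label{eq:w}
s(wu)=Fu-u .
\end{equation}
\end{theorem}

We call $w$ the \emph{weak index} in direction $e$. Equation \eqref{eq:w} expresses that blocking doubles the number of layers per unit length and leaves the bulk alone. The sequences conjectured for $d=2$ in \cite{Jappens} have this form, without the quotient by $\Half$.

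\subsection{Example}

Let $G$ be finite. A zero-dimensional state is classified by its charge, so $\Bulk_0=H^1(G,U(1))$. Every element of $\Bulk_1$ has a unique translation invariant representative class with $w=0$, and the classification of \cite{KSY} applies to it. This gives $\Bulk_1=H^2(G,U(1))$. In three dimensions we find
\[
\I_3(\Z^3)\cong\Bulk_3\oplus\Bulk_2^{\oplus3}\oplus H^2(G,U(1))^{\oplus3}\oplus H^1(G,U(1)).
\]
The last three summands are realized by stacks of planes, arrays of chains, and a charge in each unit cell.

\subsection{Overview of the proof}

Section \ref{sec:prelim} introduces an approximate equality of states, and states the perturbative result that turns it into equivalence. Section \ref{sec:factors} shows how to cut exact states out of approximate products. Section \ref{sec:descent} restores a symmetry that has been broken to a subgroup of finite index. In Section \ref{sec:stack} we identify the kernel in Theorem \ref{thm:exact}, and in Section \ref{sec:periodic} we prove surjectivity. The only external input to the proofs is the Lieb--Robinson bound.

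\section{Technical preliminaries}\label{sec:prelim}

\subsection{Locality of evolutions}

A function is \emph{rapidly decaying} if it is $O(r^{-p})$ for every $p$. Let $H,H'$ be TDIs and let $X$ be finite. Suppose that $H_S=H'_S$ whenever $S\subset B(y,r)$ for some $y\in X$. Then
\begin{equation}\label{eq:LR}
\|\alpha_H(a)-\alpha_{H'}(a)\|\leq|X|\,f(r)\,\|a\|,\qquad a\in\A_X .
\end{equation}
Here $f$ is rapidly decaying. It depends on the TDIs only through upper bounds on their norms, and it does not depend on the on-site dimensions.

Indeed, the Lieb--Robinson bound \cite[Theorem 3.1]{NSY} states that the commutator of an evolved $a\in\A_X$ with $b\in\A_S$ has norm at most $C_p\|a\|\|b\|\sum_{y\in X,z\in S}(1+|y-z|)^{-p}$. Insert this in Duhamel's formula with $b=H_S-H'_S$. In each term that contributes, $|y-z|\geq r/2$ or $\diam S\geq r/2$, and \eqref{eq:LR} follows. The same argument applies if one coordinate is periodic.

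For an arbitrary automorphism $\alpha$ we define the non-increasing function
\[
T_\alpha(r)=\sup\big\{|X|^{-1}\dist\big(\alpha^{\pm1}(a),\A_{X^r}\big):\ X\text{ finite},\ a\in\A_X,\ \|a\|\leq1\big\}\leq1 .
\]
By \eqref{eq:LR}, $T_{\alpha_H}\leq f$. Approximating twice and using $|X^r|\leq Cr^d|X|$, we get
\begin{equation}\label{eq:comp}
T_{\alpha\circ\beta}(2r)\leq Cr^d\big(T_\alpha(r)+T_\beta(r)\big),\qquad r\geq1 .
\end{equation}

\subsection{Approximate equality}

From now on, systems, states, regions and groups may depend on a large integer $R$. Conclusions are meant for all sufficiently large $R$. A quantity is \emph{negligible} if it is rapidly decaying in $R$. A TDI, or its evolution, is \emph{uniform} if each norm $\nor{H}_p$ is bounded in $R$. A state is \emph{uniformly ($\Gamma$-)invertible} if the TDI in \eqref{eq:inv} is uniform.

\begin{definition}
Let $\psi,\psi'$ be states, not necessarily pure, and let $Y\subset\mathbb R^d$. We write $\psi\approx\psi'$ \emph{on} $Y$ if, for some $\epsilon>0$,
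\[
\sup_{y\in Y}\big\|(\psi-\psi')|_{\A_{B(y,R^\epsilon)}}\big\|\quad\text{is negligible.}
\]
If $Y$ is not mentioned, then $Y=\mathbb R^d$.
\end{definition}

We often suppress layers that are in the vacuum. In particular, states on different systems are compared after adding vacuum factors to both.

The relation $\approx$ is transitive, and it is compatible with finite unions of regions $Y$. It is also compatible with tensor products, as long as each ball meets polynomially many factors.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item Let $H,H'$ be uniform TDIs that have the same terms inside $Y^{R^\epsilon}$ for some $\epsilon>0$. If $\psi\approx\psi'$ on $Y$, then $\psi\circ\alpha_H\approx\psi'\circ\alpha_{H'}$ on $Y$.
\item If the norms of a TDI $K$ are negligible, then $\psi\circ\alpha_K\approx\psi$.
\item $\psi\approx\phi$ if and only if $\sup_y\psi(\Pi_y^\perp)$ is negligible.
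\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\epsilon$ small enough for both hypotheses, and let $r=R^{\epsilon/2}$ and $a\in\A_{B(y,r)}$ with $y\in Y$. By \eqref{eq:LR}, both $\alpha_H(a)$ and $\alpha_{H'}(a)$ are negligibly close to $\alpha_H|_{B(y,2r)}(a)$. Item (ii) follows from $\|\alpha_K(a)-a\|\leq2|X|\nor{K}_0\|a\|$ for $a\in\A_X$. Item (iii) follows from $\|(\psi-\phi)|_{\A_X}\|^2\leq4\sum_{y\in X}\psi(\Pi_y^\perp)$.
\end{proof}

We will use this lemma without further reference.

\subsection{Removing small errors}

The next proposition has the role that the contraction of short loops has in \cite{BDFJ}. Its hypothesis is that excitations are improbable in the state. No generator has to be small, which is essential in Section \ref{sec:descent}.

\begin{proposition}\label{prop:round}
There are an integer $M$, depending only on $d$, and a number $r_*$, depending only on $d$ and $|\cdot|$, with the following property. Let $\psi$ be a $\Gamma$-state, and let $q_y\in\A_{\{y\}}$ be $G$-invariant projections with $\gamma(q_y)=q_{\gamma y}$. Suppose that $\psi\otimes\bar\psi=\phi\circ\alpha$ for a state $\bar\psi$ and an automorphism $\alpha$, which need not have any symmetry. Suppose also that, for some $r_0\geq r_*$ and some rapidly decaying $f$,
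\[
T_\alpha(r)\leq f(r)\leq r^{-4M}\quad\text{for }r\geq r_0,\qquad\sup_y\psi(q_y)\leq r_0^{-2M}.
\]
Then there is a $\Gamma$-invariant TDI $K$ such that $\psi\circ\alpha_K(q_y)=0$ for all $y$.

If $\psi$ is uniformly invertible and $\sup_y\psi(q_y)$ is negligible, then the hypotheses hold with $r_0=R$, and all norms of $K$ are negligible.
\end{proposition}

The proof is in Appendix \ref{app}. In our applications, $1-q_y$ projects on the vacuum of some tensor factors of the site $y$. The conclusion is then that these factors are exactly in the vacuum, and hence split off.

\begin{lemma}\label{lem:close}
Let $\psi$ be a uniformly invertible $\Gamma$-state.
\begin{enumerate}
\item If $\psi\approx\phi$, then $\psi=\phi\circ\alpha_H$ for a uniform $\Gamma$-invariant TDI on the same system.
\item If $\psi\approx\psi'$ and $\psi'$ is uniformly $\Gamma$-invertible, then $\psi$ and $\psi'$ are $\Gamma$-equivalent.
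\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $q_y=\Pi_y^\perp$ in Proposition \ref{prop:round}. For (ii), write $\psi'\otimes\bar\psi'=\phi\circ\alpha$ and apply (i) to $(\psi\otimes\bar\psi')\circ\alpha^{-1}$. Then $[\psi]$ and $[\psi']$ are both inverse to $[\bar\psi']$.
\end{proof}

\section{Approximate tensor factors}\label{sec:factors}

\subsection{Splitting an approximate product}

\begin{lemma}\label{lem:factor}
Let $\A_1,\A_2$ be $\Gamma$-systems, and let $\psi$ be a uniformly $\Gamma$-invertible state on $\A_1\otimes\A_2$ with restrictions $\rho_1,\rho_2$. If $\psi\approx\rho_1\otimes\rho_2$, then there are uniformly $\Gamma$-invertible states $\mu_j\approx\rho_j$ on $\A_j$ such that $[\psi]=[\mu_1]+[\mu_2]$.
\end{lemma}

\begin{proof}
We use Kitaev's pump in one additional dimension \cite{Kitaev13}, see also \cite{Kubota}. Write $\psi\otimes\bar\psi=\phi\circ\alpha$, and let $\B$ be the product of $\A_2$ and the system of $\bar\psi$. On $\Z^{d+1}$, place a copy $\A_1^{(k)}\otimes\B^{(k)}$ on each plane $x_{d+1}=k\geq0$. Let $\beta$ act as $\alpha$ on every pair $\A_1^{(k)}\otimes\B^{(k)}$, and let $\beta'$ act as $\alpha$ on every pair $\A_1^{(k+1)}\otimes\B^{(k)}$. Both evolutions are uniform and $\Gamma$-invariant, and
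\[
\phi\circ\beta\approx\bigotimes_{k\geq0}(\rho_1\otimes\rho_2\otimes\bar\psi)\approx(\rho_1\otimes\phi)\circ\beta' .
\]
On the right, $\rho_1$ is the state of $\A_1^{(0)}$. Hence $\phi\circ\beta\circ\beta'^{-1}\approx\rho_1\otimes\phi$. We apply Proposition \ref{prop:round}, in dimension $d+1$, to empty all factors except $\A_1^{(0)}$. This gives
\[
\phi\circ\beta\circ\beta'^{-1}\circ\alpha_K=\mu_1\otimes\phi
\]
with a $\Gamma$-state $\mu_1\approx\rho_1$. It is uniformly invertible as a state on $\Z^{d+1}$. We construct $\mu_2$ in the same way.

Now $(\mu_1\otimes\mu_2\otimes\bar\psi)\circ\alpha^{-1}\approx\phi$. We apply Lemma \ref{lem:close}(i) in dimension $d+1$ to this state. It lives on a single plane, so the resulting TDI is a TDI on $\Z^d$. Thus $\mu_1\otimes\mu_2\otimes\bar\psi$ is obtained from the vacuum by a uniform $\Gamma$-invariant evolution on $\Z^d$. This proves the remaining claims.
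\end{proof}

\subsection{Cutting out a slab}

A \emph{slab} is the region between two hyperplanes $x=\mathrm{const}$, which are called its faces. For fixed $R$, a state that lives on a slab becomes a $(d-1)$-dimensional state by projection. To obtain an invertible one, we need the inverse and the evolution to live on a slab too.

\begin{lemma}\label{lem:slab}
Let $\psi$ be uniformly $\Lambda$-invertible, and let $\psi\approx\phi$ on both faces of a slab $I$. Then there is a $\Lambda$-state $\mu\approx\psi|_{\A_I}$ on $\A_I$ that is uniformly $\Lambda$-invertible, with an inverse and a TDI that live on $I^R$.
\end{lemma}

\begin{proof}
A small ball that meets both $I$ and its complement is close to a face, where $\psi\approx\phi$. Hence Lemma \ref{lem:factor} applies to $\A_I\otimes\A_{I^c}$. It gives $\mu\approx\psi|_{\A_I}$ with $\mu\otimes\mu'=\phi\circ\alpha$, where $\mu'$ and $\alpha$ may extend over all of space.

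Let $\nu=(\phi\otimes\mu')\circ\alpha^{-1}$. Outside $I^{R/2}$ we have $\nu\approx(\mu\otimes\mu')\circ\alpha^{-1}=\phi$. By Proposition \ref{prop:round}, there is a uniformly invertible $\Lambda$-state $\bar\mu\approx\nu$ that is exactly the vacuum outside $I^{R/2}$.

The system of $\mu\otimes\nu$ contains two copies of $\A_I$, and we let $\sigma$ exchange them. With $\alpha$ acting on the system of $\nu$,
\[
(\mu\otimes\nu)\circ\alpha\circ\sigma\circ\alpha^{-1}=(\phi\otimes\mu\otimes\mu')\circ\alpha^{-1}=\phi .
\]
Put $\alpha'=\alpha|_{I^R}$. It follows that $(\mu\otimes\bar\mu)\circ\alpha'\circ\sigma\circ\alpha'^{-1}\approx\phi$ on $I^{R/2}$. The same holds outside $I^{R/2}$, where $\sigma$ can be dropped. This state is exactly the vacuum outside $I^R$. We discard those sites and apply Lemma \ref{lem:close}(i).
\end{proof}

\subsection{Interfaces}

For a uniformly invertible $\psi$ we have
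\begin{equation}\label{eq:fold}
\Phi^+\psi\approx\psi\otimes\theta\psi\qquad\text{on }\{x\geq R/4\}.
\end{equation}
To see this, let $X$ be the union of a ball of radius $\sqrt R$ centered in this region and its mirror image. By \eqref{eq:LR}, when evaluating \eqref{eq:inv} on $\A_X$ we may keep only the terms of $H$ that lie within the $\sqrt R$-neighborhood of one of the two balls. The resulting state is a product.

\begin{lemma}\label{lem:interface}
\begin{enumerate}
\item If $\eta,\eta'$ are uniformly $\Lambda$-invertible and $\eta\approx\eta'$ on some hyperplane $x=\mathrm{const}$, then $[\eta]-[\eta']\in\Half$.
\item For $u\in\I_d(\Lambda)$ we have $u+\theta u\in\Half$.
\item For any $N\geq1$, the blocking $x\mapsto\lfloor x/N\rfloor$ acts trivially on $\I_d(\Lambda)/\Half$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i). Write $\eta'\otimes\bar\eta'=\phi\circ\alpha$. Then $(\eta\otimes\bar\eta')\circ\alpha^{-1}\approx\phi$ on the hyperplane. By Lemma \ref{lem:factor}, this state is equivalent to a product of two $\Lambda$-invertible states, one on each side. For fixed $R$, translating the hyperplane to $x=0$ does not change the class.

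Item (ii) follows from (i) and \eqref{eq:fold}, since $\Phi^+u\in\Half$.

Item (iii). Block only the half-space $x\geq0$. The resulting state agrees with the original one on the left, and with the fully blocked one on the right. Now use (i) twice.
\end{proof}

\section{Restoring a symmetry broken to finite index}\label{sec:descent}

Let $\Gamma'\subset\Gamma$ have finite index $n$, and let $Q=\Gamma/\Gamma'$. We write $\Res$ for the operation of regarding a $\Gamma$-state as a $\Gamma'$-state.

If $\B$ is a $\Gamma'$-system, then its image under $\gamma\in\Gamma$ depends, up to a canonical isomorphism, only on the coset $\gamma\Gamma'$. The tensor product of these $n$ images is a $\Gamma$-system $\Ind\B$. States and TDIs are induced in the same way, so $\Ind$ is additive on classes and preserves invertibility. For a $\Gamma$-system $\A$ we have $\Ind\Res\A=\A^{\otimes Q}$, where $\Gamma$ acts on each layer and also permutes the layers. We reserve the notation $\A^{\otimes n}$ for the product in which the layers are not permuted.

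\begin{proposition}\label{prop:descent}
Let $m=16M+4d+2$, with $M$ as in Proposition \ref{prop:round}.
\begin{enumerate}
\item A $\Gamma$-state that is $\Gamma'$-invertible is $\Gamma$-invertible.
\item $(n-\Ind\Res)^m=0$ on $\I_d(\Gamma)$.
\end{enumerate}
\end{proposition}

\subsection{Reduction to a single state}

Let $\psi_0$ be a $\Gamma'$-invertible $\Gamma$-state on $\A_0$. We define further states of this kind recursively. Given $\psi_j$ on $\A_j$, choose a $\Gamma'$-inverse $\omega_j$ on $\B_j$. By inducing \eqref{eq:inv}, we obtain a $\Gamma$-invariant evolution $\alpha_j$ with
\begin{equation}\label{eq:induced}
\psi_j^{\otimes Q}\otimes\Ind\omega_j=\phi\circ\alpha_j\qquad\text{on }\A_j^{\otimes Q}\otimes\Ind\B_j .
\end{equation}
We then set
\[
\psi_{j+1}=\psi_j^{\otimes n}\otimes\phi\otimes\Ind\omega_j\qquad\text{on }\A_{j+1}=\A_j^{\otimes n}\otimes\A_j^{\otimes Q}\otimes\Ind\B_j .
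\]
None of these objects depends on $R$. We will show that \emph{$\psi_m$ is $\Gamma$-trivial}. This gives (i), because $\psi_0$ is a tensor factor of $\psi_m$. It also gives (ii), because $[\psi_{j+1}]=(n-\Ind\Res)[\psi_j]$.

\subsection{Disentangling in a classical background}

Let $\Sigma$ be the set of bijections $\{1,\dots,n\}\to Q$. The group $\Gamma$ acts on it by composition. A \emph{field} is a map $\xi:\Z^d\to\Sigma\cup\{*\}$. Let $\sigma_j(\xi)$ be the on-site evolution of $\A_{j+1}$ that, at each site $y$ and for each $k$, exchanges layer $k$ of $\A_j^{\otimes n}$ with layer $\xi(y)(k)$ of $\A_j^{\otimes Q}$. It does nothing at sites with $\xi(y)=*$.

Given fields $\xi_0,\dots,\xi_{m-1}$, we define evolutions $\beta_j$ of $\A_j$ by $\beta_0=\mathrm{id}$ and
\begin{equation}\label{eq:rec}
\beta_{j+1}=\beta_j^{\otimes n}\circ\sigma_j(\xi_j)\circ\chi_j,\qquad\chi_j=(\beta_j^{\otimes Q})^{-1}\circ\alpha_j^{-1}.
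\end{equation}
Each factor acts as the identity on the remaining layers. The norms of the TDIs are bounded independently of the fields.

For a constant field $\xi^0\in\Sigma$ we have $\beta_j^{\otimes n}\circ\sigma_j(\xi^0)=\sigma_j(\xi^0)\circ\beta_j^{\otimes Q}$. Together with \eqref{eq:induced}, this gives the exact identity
\begin{equation}\label{eq:const}
\psi_{j+1}\circ\beta_j^{\otimes n}\circ\sigma_j(\xi^0)\circ\chi_j=\phi .
\end{equation}

We call a field \emph{flat at $y$} if it is constant and different from $*$ on $B(y,\sqrt R)$.

\begin{lemma}\label{lem:flat}
Let $Y_j$ be the set of sites at which at least one of $\xi_0,\dots,\xi_{j-1}$ is flat. Then $\psi_j\circ\beta_j\approx\phi$ on $Y_j$, with errors that are uniform in the fields.
\end{lemma}

\begin{proof}
We use induction on $j$, the set $Y_0$ being empty. Let
\[
\Theta=\psi_{j+1}\circ\beta_j^{\otimes n}=(\psi_j\circ\beta_j)^{\otimes n}\otimes\phi\otimes\Ind\omega_j .
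\]
By \eqref{eq:const}, it suffices to cover $Y_{j+1}$ by finitely many sets, on each of which $\Theta\circ\sigma_j(\xi_j)\approx\Theta\circ\sigma_j(\xi^0)$ for some $\xi^0\in\Sigma$. This is obvious on the set where $\xi_j$ is flat with value $\xi^0$. On $Y_j$ it holds for any $\xi^0$. Indeed, there all the exchanged layers are approximately in the vacuum, which both exchanges preserve.
\end{proof}

\subsection{A random background}

Give every site an independent, uniformly distributed \emph{color} in $\{1,\dots,R^{2d+1}\}\times\Sigma$. We call the first component its priority. If a single site of $B(y,R)$ has the highest priority in this ball, let $\xi(y)$ be the second component of its color. Otherwise let $\xi(y)=*$. This rule is $\Gamma$-equivariant.

The field is flat at $y$ if the priorities in $B(y,R+\sqrt R)$ are distinct and the highest one occurs in $B(y,R-\sqrt R)$. The first condition fails with probability $O(R^{-1})$, and the second with probability $O(R^{-1/2})$. We construct $\xi_0,\dots,\xi_{m-1}$ in this way from $m$ independent colorings. Lemma \ref{lem:flat} then gives
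\begin{equation}\label{eq:density}
\sup_y\ \mathbb E\big[\psi_{m-1}\circ\beta_{m-1}(\Pi_y^\perp)\big]=O(R^{-(m-1)/2}).
\end{equation}
The last field $\xi_{m-1}$ has not been used yet. It will serve to disentangle the colors themselves.

\subsection{The colors as ancillas}

Let $\mathcal C$ be the spin system whose on-site space has the $m$-tuples of colors as an orthonormal basis. The group $G$ acts trivially on it. The group $\Gamma$ moves the sites and acts on $\Sigma$. The vacuum vector is the uniform superposition, so the colors have the above distribution in the state $\phi$.

The exchange $\sigma_j(\xi)$ is generated by on-site terms $h_y(\xi(y))$, namely $\pi$ times the projection on the $(-1)$-eigenspace of the exchange at $y$. Let $\hat\sigma_j$ be the evolution of $\A_{j+1}\otimes\mathcal C$ generated by the terms
\[
\sum_c h_y(\xi_j(y))\otimes|c\rangle\langle c|,\qquad y\in\Z^d ,
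\]
where $c$ runs over the configurations in $B(y,R)$, and $\xi_j(y)$ is computed from $c$. These terms commute with each other, and they form a $\Gamma$-invariant interaction. In particular $T_{\hat\sigma_j}(2R)=0$.

We define $\hat\beta_j$ and $\hat\chi_j$ by \eqref{eq:rec}, with $\hat\sigma_j$ in place of $\sigma_j(\xi_j)$. A tensor power now means that the TDI is applied to every copy of $\A_j$, with one system $\mathcal C$ common to all copies. Every term is diagonal in the colors, so the evolutions of different copies commute. We note four properties.
\begin{enumerate}
\item $\hat\beta_j$ is generated by a $\Gamma$-invariant TDI.
\item For $a\in\A_j$, the observable $\hat\beta_j(a)$ is diagonal in the colors. Its value at a configuration is $\beta_j(a)$, computed with the corresponding fields.
\item Identity \eqref{eq:const} holds for $\hat\beta_j,\hat\chi_j$ and the state $\psi_{j+1}\otimes\phi$ on $\A_{j+1}\otimes\mathcal C$. Indeed, $\sigma_j(\xi^0)$ still maps the TDI of $\hat\beta_j^{\otimes n}$ to that of $\hat\beta_j^{\otimes Q}$.
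\item $\hat\beta_j$ and $\hat\chi_j$ are products of a number of factors that is independent of $R$. Each factor is either an $R$-independent evolution or has $T(2R)=0$. By \eqref{eq:comp}, any such product satisfies $T(r)\leq f(r)$ for $r\geq R^2$, with $f$ rapidly decaying and independent of $R$.
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:descent}}

Let $j=m-1$, fix $\xi^0\in\Sigma$, and set
\[
\Theta=(\psi_m\otimes\phi)\circ\hat\beta_j^{\otimes n},\qquad\Psi=(\psi_m\otimes\phi)\circ\hat\beta_m=\Theta\circ\hat\sigma_j\circ\hat\chi_j .
\]
By (iii), $\Theta\circ\sigma_j(\xi^0)\circ\hat\chi_j=\phi$. We estimate $\Psi(\Pi_y^\perp)$, where $\Pi_y^\perp$ now refers to the full system $\A_m\otimes\mathcal C$. By (iv), $\hat\chi_j(\Pi_y^\perp)$ is negligibly close to an observable $a$ supported in $B(y,R^2)$. Hence, up to a negligible error,
\[
\Psi(\Pi_y^\perp)=\Theta(\hat\sigma_j(a))-\Theta(\sigma_j(\xi^0)(a))=\Theta(UaU^*)-\Theta(U_0aU_0^*).
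\]
Here $U$ and $U_0$ are the products of the exchanges at the sites of $B(y,R^2+R)$ that make up $\hat\sigma_j$ and $\sigma_j(\xi^0)$, respectively.

Let $P$ project on the vacuum of $\A_j^{\otimes n}\otimes\A_j^{\otimes Q}$ in this ball. Both $U$ and $U_0$ act as the identity on the range of $P$. The right-hand side is therefore $O(\Theta(1-P)^{1/2})$. In the state $\Theta$, the layers $\A_j^{\otimes Q}$ are exactly in the vacuum. By (ii), the bound \eqref{eq:density} applies to each layer of $\A_j^{\otimes n}$. Summing over the $O(R^{2d})$ sites of the ball, we find
\[
\sup_y\Psi(\Pi_y^\perp)=O(R^{d-(m-1)/4})=O(R^{-4M-1/4}).
\]

By \eqref{eq:induced} we have $\Psi=\phi\circ\alpha_j\circ\sigma_j(\xi^0)\circ\hat\beta_m$, and this automorphism is a product as in (iv). For large $R$, the hypotheses of Proposition \ref{prop:round} thus hold with $r_0=R^2$ and $q_y=\Pi_y^\perp$. Hence $\Psi$ is $\Gamma$-trivial. By (i), so is $\psi_m$. \qed

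\section{A periodic state with class in $\Half$ is a stack}\label{sec:stack}

Let $\Gamma=\Lambda+\Z e$ and $\Gamma_R=\Lambda+R\Z e$, and let $\tau$ be the translation by $Re$. For a state $\mu$ that lives on a slab, or on the hyperplane $x=0$, we put $s^{(R)}\mu=\bigotimes_{k\in\Z}\tau^k\mu$, each copy having its own layer. The $\Gamma_R$-class of $s^{(R)}\mu$ is unchanged when the slab is projected on $x=0$. If $\mu$ comes from Lemma \ref{lem:slab} and the slab has width $O(R)$, then $s^{(R)}\mu$ is uniformly $\Gamma_R$-invertible, because each site meets a bounded number of copies of $I^R$.

\subsection{Splitting into slabs}

\begin{lemma}\label{lem:cut}
Let $\psi$ be a $\Lambda$-invertible $\Gamma$-state whose class in $\I_d(\Lambda)$ lies in $\Half$. For every large $R$, it is $\Gamma_R$-equivalent to $s^{(R)}\lambda$ for some $[\lambda]\in\I_{d-1}(\Lambda)$.
\end{lemma}

\begin{proof}
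Let $\A$ be the system of $\psi$. By assumption, $\psi\otimes\phi=(\phi\otimes\psi_+\otimes\psi_-\otimes\phi)\circ\beta$, where $\beta$ is a $\Lambda$-invariant evolution and $\psi_\pm$ are $\Lambda$-invertible states that live on $\{\pm x\geq0\}$. Replacing $\psi_-$ by the vacuum, we obtain a state $\eta$ with
\[
\eta\approx\phi\ \text{ on }\{x\leq-R/2\},\qquad\eta\approx\psi\ \text{ on }\{x\geq R/2\},\qquad\eta\otimes\bar\eta=\phi\circ\alpha .
\]
All these data are $\Lambda$-invariant and independent of $R$. The systems of $\eta$ and $\tau\eta$ both contain the layer $\A$, and we add vacuum layers so that they coincide.

Consider $\nu=(\tau\eta\otimes\bar\eta)\circ\alpha^{-1}$. Since $\tau\psi=\psi$, we have $\tau\eta\approx\eta$ for $x\leq-R/2$ and for $x\geq3R/2$. So $\nu\approx\phi$ in these regions. Lemma \ref{lem:slab} provides $\nu_0\approx\nu$ on the slab $-R/2\leq x\leq3R/2$. We extend $\nu_0$ by the vacuum to $J=\{-R\leq x\leq2R\}$.

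Let $\tilde\alpha$ act on the $k$-th copy in $s^{(R)}\nu_0$ as the translate of $\alpha|_J$ by $kRe$. Let $\sigma$ exchange, for each $k$ and in the region $kR<x\leq(k+1)R$, the system of $\psi$ with the layer $\A$ of the $k$-th copy. Define
\[
\Psi=(\psi\otimes s^{(R)}\nu_0)\circ\tilde\alpha\circ\sigma\circ\tilde\alpha^{-1}.
\]
This is a uniformly $\Lambda$-invertible $\Gamma_R$-state, and it is $\Gamma_R$-equivalent to $\psi\otimes s^{(R)}\nu_0$.

We claim that $\Psi\approx\phi$ on $x=R/2$. Only the copies $k=-1,0,1$ are present near this hyperplane. There, the copies $\pm1$ are approximately in the vacuum, and $\sigma$ does not act on them. For $\psi$ and the copy $0$, the three evolutions have the following effect on $x=R/2$:
\[
\psi\otimes\nu_0\ \longrightarrow\ \psi\otimes\tau\eta\otimes\bar\eta\approx\psi\otimes\phi\otimes\bar\eta\ \longrightarrow\ \phi\otimes\psi\otimes\bar\eta\approx\phi\otimes\eta\otimes\bar\eta\ \longrightarrow\ \phi .
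\]
This proves the claim. By periodicity, $\Psi\approx\phi$ on all hyperplanes $x\in R/2+R\Z$.

Let $\mu$ be the state that Lemma \ref{lem:slab} cuts out of $\Psi$ on $-R/2<x\leq R/2$. Then $\Psi\approx s^{(R)}\mu$, and these states are $\Gamma_R$-equivalent by Lemma \ref{lem:close}(ii). We take $[\lambda]=[\mu]-[\nu_0]$.
\end{proof}

\subsection{Back to the original unit cell}

\begin{proposition}\label{prop:kernel}
A state $\psi$ as in Lemma \ref{lem:cut} is $\Gamma$-invertible, and its class in $\I_d(\Gamma)$ lies in the image of $s$.
\end{proposition}

\begin{proof}
Fix a large $R$. By Lemma \ref{lem:cut}, $\psi$ is $\Gamma_R$-invertible. By Proposition \ref{prop:descent}(i), it has a class $u\in\I_d(\Gamma)$.

For the subgroup $\Gamma_R$, which has index $R$, we have $\Ind s^{(R)}=s$ and $\Res s=R\,s^{(R)}$. Hence $\Ind\Res u$ lies in the image of $s$, and $\Ind\Res$ preserves this image. Expanding $(R-\Ind\Res)^mu=0$, we conclude that $R^mu$ lies in the image of $s$. The same holds for $(R+1)^mu$. Since $R^m$ and $(R+1)^m$ are coprime, it holds for $u$.
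\end{proof}

\subsection{Uniqueness of the layer}

\begin{lemma}\label{lem:inj}
The map $s:\I_{d-1}(\Lambda)\to\I_d(\Gamma)$ is injective.
\end{lemma}

\begin{proof}
Suppose that $(s\lambda\otimes\phi)\circ\alpha_H=\phi$ with a $\Gamma$-invariant $H$. Make the coordinate $x$ periodic with period $R$. The terms of $H$ with diameter less than $R/4$ define a uniform TDI $H'$ on this ring. By \eqref{eq:LR}, applied both on the ring and on $\Z^d$, the quantity $\sup_y(\lambda^{\otimes R}\otimes\phi)\circ\alpha_{H'}(\Pi_y^\perp)$ is negligible.

Flatten the ring to a slab by the map $x\mapsto\dist(x,R\Z)$. This map is Lipschitz and at most two-to-one, so it preserves uniformity. By Lemma \ref{lem:close}(i), the state $\lambda^{\otimes R}\otimes\phi$ is $\Lambda$-trivial within the slab. Projecting on $x=0$, we get $R[\lambda]=0$ for all large $R$. Hence $[\lambda]=0$.
\end{proof}

\section{Construction of periodic representatives}\label{sec:periodic}

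\begin{proposition}\label{prop:onto}
The map $\I_d(\Lambda+\Z e)\to\I_d(\Lambda)/\Half$ is surjective.
\end{proposition}

Let $\psi$ be $\Lambda$-invertible, with $\psi\otimes\bar\psi=\phi\circ\alpha$. We will build a state of period $2R$ in which a slab of $\psi$ alternates with the mirror image of a slab of $\bar\psi$. All objects in this section are $\Lambda$-invariant.

\subsection{Local models}

For $x>0$, the system of $\Phi^+\psi$ is $\A\otimes\theta\A$. Let
\[
\eta_0=(\Phi^+\psi\otimes\theta\bar\psi)\circ\big((\theta\alpha)|_{\{x>0\}}\big)^{-1},
\]
where the reflected evolution $\theta\alpha$ acts on $\theta\A$ and on the system of $\theta\bar\psi$. By \eqref{eq:fold}, $\eta_0\approx\psi$ for $x\geq R/4$. Also, $\eta_0\approx\theta\bar\psi$ for $x\leq-R/4$.

We repeat this construction with the reflection $\tau^2\theta$ in the hyperplane $x=R$, now folding to the left. This gives a state $\eta_1$ with $\eta_1\approx\psi$ for $x\leq3R/4$, and $\eta_1\approx\tau^2\theta\bar\psi$ for $x\geq5R/4$.

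Define $\eta_k$ for all $k\in\Z$ by $\eta_{k+2}=\tau^2\eta_k$, and let $c_k=(k+\frac12)R$. Then
\begin{equation}\label{eq:match}
\eta_k\approx\eta_{k+1}\quad\text{on }\{|x-c_k|\leq R/4\},\qquad\eta_k\otimes\bar\eta_k=\phi\circ\alpha_k ,
\end{equation}
with uniform evolutions $\alpha_k$. Here and below, we make the choices for $k=0,1$ and extend them by $\tau^2$.

\subsection{Gluing the models}

On separate layers, prepare the states $\phi\circ\alpha_k|_{\{|x-kR|\leq R\}}$, each living on its slab. Let $\Xi$ be their tensor product. For $|x-c_k|\leq R/4$, only the layers $k$ and $k+1$ are present, and
\[
\Xi\approx\phi\circ\beta_k=\eta_k\otimes\bar\eta_k\otimes\eta_{k+1}\otimes\bar\eta_{k+1},\qquad\beta_k=\alpha_k\otimes\alpha_{k+1}.
\]
We want to reconnect the layers at $x=c_k$, so that $\eta_k$ on the left continues into the layer $k+1$ on the right.

Let $\sigma_k$ exchange, in the region $c_k<x\leq c_k+R/10$, the layers of $\eta_k$ and $\eta_{k+1}$ that are matched by \eqref{eq:match}. Consider the state
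\[
\zeta_k=\phi\circ\beta_k\circ\sigma_k\circ\beta_k^{-1}
\]
and the slab $I_k=\{|x-c_k|\leq R/20\}$. Near the left face of $I_k$, $\sigma_k$ is trivial. Near the right face, it exchanges two approximately equal states. So $\zeta_k\approx\phi$ on both faces, and Lemma \ref{lem:slab} cuts a state $\lambda_k$ out of $\zeta_k$ on $I_k$.

Let $\beta$ be the product over $k$ of the evolutions $\beta_k|_{\{|x-c_k|\leq R/4\}}$. Then $\Xi\circ\beta^{-1}\approx\phi$ on each $I_k$. We put the states $\lambda_k$ on additional layers, and we let $\sigma$ exchange each of them with the part of the system of $\Xi$ that lies in $I_k$. The state
\[
\Xi'=\Big(\Xi\otimes\bigotimes_k\lambda_k\Big)\circ\beta^{-1}\circ\sigma\circ\beta
\]
is uniformly $\Gamma_{2R}$-invertible.

When $\sigma$ is applied, all layers are approximately in the vacuum on the faces of the $I_k$. Just after $\sigma$, the state is therefore approximately $\zeta_k$ on $I_k$, and approximately $\Xi\circ\beta^{-1}$ outside these slabs. The additional layers are approximately in the vacuum everywhere. Applying $\beta$, we obtain
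\begin{equation}\label{eq:glued}
\Xi'\approx\phi\circ\beta_k\circ\sigma_k\ \text{ on }I_k,\qquad\Xi'\approx\Xi\ \text{ outside }\bigcup_kI_k .
\end{equation}

\subsection{Proof of Proposition \ref{prop:onto}}

Let $\A'$ be the subsystem that consists, for each $k$, of the system of $\eta_k$ in the region $c_{k-1}<x\leq c_k$. It is a $\Gamma_{2R}$-system. By \eqref{eq:glued}, $\Xi'$ is an approximate product between $\A'$ and the remaining factors. Outside the slabs $I_k$, this is because $\eta_k$ is locally a tensor factor of $\Xi$. On $I_k$, it is because $\sigma_k$ moves $\eta_k$ to the layer $k+1$ exactly where $\A'$ changes layer. In particular, the restriction of $\Xi'$ to $\A'$ is approximately $\psi$ on $x=c_0$.

Lemma \ref{lem:factor} now gives a uniformly $\Gamma_{2R}$-invertible state $\psi'$ on $\A'$ with $\psi'\approx\psi$ on $x=c_0$. By Lemma \ref{lem:interface}(i), $[\psi']-[\psi]\in\Half$. We fix a large $R$ and block $\psi'$ by the factor $2R$. The result is $(\Lambda+\Z e)$-invertible. By Lemma \ref{lem:interface}(iii), it has the same class as $\psi$ modulo $\Half$. \qed

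\section{Proof of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:exact}}

A stack lies in $\Half$. Exactness thus follows from Lemma \ref{lem:inj} and Propositions \ref{prop:kernel} and \ref{prop:onto}. By Lemma \ref{lem:interface}(iii), $Fu-u$ lies in the kernel of the second map. So \eqref{eq:w} defines a homomorphism $w$. Since $Fs=2s$, we have $ws=\mathrm{id}$. \qed

\medskip
The kernel of $w$ consists of the classes that are fixed by $F$. Hence
\begin{equation}\label{eq:fixed}
\{u\in\I_d(\Lambda+\Z e):Fu=u\}\longrightarrow\I_d(\Lambda)/\Half\quad\text{is an isomorphism.}
\end{equation}
From now on the direction varies, and we write $\Lambda_k=\Z e_1+\dots+\Z e_k$.

\subsection{Proof of Theorem \ref{thm:space}}

Item (i). By Proposition \ref{prop:descent}(i), it suffices to treat $\Gamma=N\Z^d$. After moving the factors of each unit cell to a single site and rescaling, we may take $N=1$. We show by induction on $k$ that $\psi$ is $\Lambda_k$-invertible. For $k=0$ this is the assumption.

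If $\psi$ is $\Lambda_{k-1}$-invertible, then so is the $\Lambda_k$-state $\psi\otimes\theta_k\psi$. Its class lies in $\Half_k(\Lambda_{k-1})$ by Lemma \ref{lem:interface}(ii). By Proposition \ref{prop:kernel} it is $\Lambda_k$-invertible, and hence so is its factor $\psi$.

Item (ii). By (i), the difference $u$ of the two classes is defined in $\I_d(\Gamma)$, and $\Res u=0$. Proposition \ref{prop:descent}(ii) gives $n^mu=0$. \qed

\subsection{The strong index}

Let $\Fix_d\subset\I_d(\Z^d)$ be the subgroup of classes that are fixed by all of $F_1,\dots,F_d$.

\begin{lemma}\label{lem:strong}
The map that assigns to a class its bulk phase is an isomorphism $\Fix_d\to\Bulk_d$.
\end{lemma}

\begin{proof}
For $u\in\I_d(\Lambda_{k-1})$, let $\pi_ku\in\I_d(\Lambda_k)$ be the class that is fixed by $F_k$ and is congruent to $u$ modulo $\Half_k(\Lambda_{k-1})$. It exists and is unique by \eqref{eq:fixed}.

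The maps $F_j$ with $j\neq k$, and $\Phi_j^\pm$ with $j>k$, act on both groups. They commute with $F_k$, with $\Phi_k^\pm$, and with forgetting the translation $e_k$. By uniqueness, they commute with $\pi_k$.

It follows that $\pi=\pi_d\cdots\pi_1$ maps $\I_d$ to $\Fix_d$. It also follows that $\pi$ vanishes on each $\Half_j$, since
\[
\pi_j\cdots\pi_1\Phi_j^\pm=\pi_j\Phi_j^\pm\pi_{j-1}\cdots\pi_1=0 .
\]
So $\pi$ is defined on $\Bulk_d$. By construction, $\pi u$ has the same bulk phase as $u$. If $u$ comes from an element of $\Fix_d$, then $\pi u$ is that element, again by uniqueness. Thus $\pi$ is the required inverse.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:space}(i), every invertible $\Z^d$-state has a class in $\I_d(\Z^d)$. On this group, the maps $E_i=F_i-1=s_iw_i$ commute with each other. They are idempotent, because $w_is_i=\mathrm{id}$.

Let $s_S$ denote stacking in all directions of $S$. It is injective by Lemma \ref{lem:inj}. Since $E_js_i=s_iE_j$ for $j\neq i$, the image of $\prod_{i\in S}E_i$ is the image of $s_S$. We can therefore define $w_S$ by
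\[
s_Sw_S=\prod_{i\in S}E_i ,
\]
and we let $h_S(\psi)$ be the bulk phase of $w_S[\psi]$. Items (i) and (ii) are immediate. For (iii), note that $w_Ss_i=w_{S\setminus\{i\}}$ if $i\in S$. Otherwise $w_Ss_i=s_iw_S$, and stacks have zero bulk phase.

Decomposing with respect to the commuting idempotents $E_i$, we get
\[
\I_d(\Z^d)=\bigoplus_Ss_S\Fix_{d-|S|}.
\]
Let $v\in\Fix_{d-|S|}$. Then $w_{S'}s_Sv$ vanishes unless $S'\subset S$, and it is a stack if $S'\subsetneq S$. So $h_{S'}(s_Sv)=0$ for $S'\neq S$, while $h_S(s_Sv)$ is the bulk phase of $v$. By Lemma \ref{lem:strong}, the map $(h_S)_S$ is an isomorphism. This proves (iv) and (v). \qed

\subsection{Proof of Corollary \ref{cor:count}}

By Theorem \ref{thm:main}, it suffices to treat $\I_d(\Z^d)$. For each class, choose translation invariant data $\psi,\bar\psi,H$ as in \eqref{eq:inv}. A compact Lie group has countably many finite-dimensional representations up to isomorphism. So if there were uncountably many classes, uncountably many of the states $\psi$ would belong to one system.

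Regard $(\psi,(\nor{H}_p)_p)$ as a point in the product of the weak$^*$ state space and $\mathbb R^{\mathbb N}$. This space is separable and metrizable. Hence one of our points, with state $\psi$, is the limit of a sequence of others, with states $\psi_R$. These states are uniformly invertible. After passing to a subsequence, $\|(\psi_R-\psi)|_{\A_{B(0,R)}}\|\leq e^{-R}$, and translation invariance gives $\psi_R\approx\psi$. By Lemma \ref{lem:close}(ii), $[\psi_R]=[\psi]$ for large $R$, which is a contradiction. \qed

\appendix

\section{Proof of Proposition \ref{prop:round}}\label{app}

We use a Newton iteration on growing length scales. A scheme of KAM type for perturbations of non-interacting spins appears in \cite{DRS}. We write $\|a\|_\psi=\psi(a^*a)^{1/2}$, so that $\|ba\|_\psi\leq\|b\|\|a\|_\psi$. The notation $A\lesssim B$ means that $A\leq r^CB$ for $r\geq r_*$, with $C$ depending only on $d$.

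\subsection{One step}

\begin{lemma}\label{lem:step}
Let $\psi$ be a $\Gamma$-state with $\psi\otimes\bar\psi=\phi\circ\alpha$, and let $q_y$ be as in Proposition \ref{prop:round}. Put $\delta=\sup_y\|q_y\|_\psi$ and $T=T_\alpha(r)$. There is a time-independent $\Gamma$-invariant TDI $K$, with terms $k_y\in\A_{B(y,6r)}$, such that
\[
\sup_y\|k_y\|\lesssim\delta+T,\qquad\sup_y\|q_y\|_{\psi\circ\alpha_K}\lesssim\delta^2+\sqrt T .
\]
\end{lemma}

\begin{proof}
Let
\[
a_y=q_y\Big(\sum_{z\in B(y,4r)}q_z\Big)^{-1},
\]
understood as zero on the kernel of $q_y$. Then $0\leq a_y\leq q_y$, and so $\psi(a_y)\leq\|a_y\|_\psi\leq\delta$. We first construct self-adjoint $k_y$ such that
\begin{equation}\label{eq:lift}
\|k_y\|\lesssim\delta+T,\qquad\|ik_y-a_y+\psi(a_y)\|_\psi\lesssim T .
\end{equation}
Choose $b$ supported in $B(y,5r)$ with $\|b-\alpha(a_y\otimes1)\|\lesssim T$. Let $\Omega$ be the vacuum vector of this ball, and put
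\[
v=(b-\phi(b))\Omega,\qquad\tilde k=-i\big(|v\rangle\langle\Omega|-|\Omega\rangle\langle v|\big).
\]
Since $v\perp\Omega$, we have $i\tilde k\Omega=v$ and $\|\tilde k\|=\|v\|\lesssim\delta+T$. Choose a self-adjoint $k'$ supported in $B(y,6r)$ with $\|k'-\alpha^{-1}(\tilde k)\|\lesssim T$. Then $k'$ satisfies \eqref{eq:lift} in the state $\psi\otimes\bar\psi$. By the Schwarz inequality for completely positive maps, $k_y=(\mathrm{id}\otimes\bar\psi)(k')$ satisfies \eqref{eq:lift}.

The conditions \eqref{eq:lift} are convex, and they are invariant under $G$ and under the finite stabilizer of $y$ in $\Gamma$. We average $k_y$ over these groups for one $y$ in each $\Gamma$-orbit, and transport the result along the orbit. This defines $K$.

By Taylor's formula, $\|\alpha_K(q_z)-q_z-i[K,q_z]\|\leq\frac12\|[K,[K,q_z]]\|\lesssim(\delta+T)^2$. Furthermore,
\[
q_z+i[K,q_z]=q_z+\sum_{y\in B(z,6r)}(ik_yq_z-q_z\,ik_y).
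\]
We have $\|k_yq_z\|_\psi\lesssim(\delta+T)\delta$ and $\psi(a_y)\|q_z\|_\psi\leq\delta^2$. With \eqref{eq:lift} and $\delta,T\leq1$, this gives
\[
\|\alpha_K(q_z)\|_\psi\lesssim\delta^2+T+\|D_z\|_\psi,\qquad D_z=q_z\Big(1-\sum_{y\in B(z,6r)}a_y\Big).
\]

The operator $D_z$ is a function of the commuting projections $q_y$ with $y\in B(z,10r)$. Consider a joint eigenspace on which $q_z=1$, and on which all the sites of $B(z,10r)$ with $q_y=1$ lie in $B(z,2r)$. If there are $N$ such sites, then $a_y=1/N$ for each of them, and $D_z=0$. Consequently
\[
\|D_z\|_\psi^2\lesssim\sum_{2r<|y-z|\leq10r}\psi(q_zq_y)\lesssim\delta^4+T .
\]
For the last bound, we approximate $\alpha(q_z)$ and $\alpha(q_y)$ in disjoint balls of radius $r$ and use that $\phi$ is a product. Since $\|q_z\|_{\psi\circ\alpha_K}=\|\alpha_K(q_z)\|_\psi$, the lemma follows.
\end{proof}

\subsection{Iteration}

We need the Lieb--Robinson bound with exponential weights, in the form of \cite[Theorem 1]{HastingsLR}, whose proof allows for time dependence. For $\mu>0$, it gives
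\begin{equation}\label{eq:LRexp}
\int dt\,\sup_y\sum_{S\ni y}|S|\,e^{\mu\diam S}\|H_S(t)\|\leq e\quad\Longrightarrow\quad T_{\alpha_H}(r)\leq C_0e^{-\mu r},
\end{equation}
with a universal constant $C_0$.

Let $r_{j+1}=r_j^{3/2}$ and $\psi_0=\psi$. We obtain $K_j$ by applying Lemma \ref{lem:step} to $\psi_j$ with $r=2r_j$, and we set $\psi_{j+1}=\psi_j\circ\alpha_{K_j}$. At step $j$ we use the representation
\[
\psi_j\otimes\bar\psi=\phi\circ\alpha\circ\beta_j,\qquad\beta_j=\alpha_{K_0}\circ\dots\circ\alpha_{K_{j-1}} .
\]
Let $\delta_j=\sup_y\|q_y\|_{\psi_j}$, and let $\kappa_j$ be the supremum of the norms of the terms of $K_j$. Suppose that
\begin{equation}\label{eq:sum}
\sum_{i<j}|B(0,12r_i)|^2\kappa_i\leq1 .
\end{equation}
For $j\geq1$, the terms that generate $\beta_j$ have diameter at most $24r_{j-1}$. So \eqref{eq:LRexp} applies with $\mu=1/(24r_{j-1})$. Put $g(r)=f(r)+\exp(-r^{1/3}/24)$. By \eqref{eq:comp} and Lemma \ref{lem:step}, there is an integer $C\geq1$, depending only on $d$, such that
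\begin{equation}\label{eq:iter}
\kappa_j\leq r_j^C\big(\delta_j+g(r_j)\big),\qquad\delta_{j+1}\leq r_j^C\big(\delta_j^2+g(r_j)^{1/2}\big).
\end{equation}

We take $M=4C+2d$. We choose $r_*\geq3$ large, in particular so that $g(r)\leq2r^{-4M}$ for $r\geq r_0$. We show by induction that \eqref{eq:sum} holds and that $\delta_j\leq r_j^{-M}$. For $j=0$ this is the hypothesis. If it holds up to $j$, then \eqref{eq:iter} gives
\[
\kappa_j\leq3r_j^{-3C-2d},\qquad\delta_{j+1}\leq3r_j^{C-2M}\leq r_{j+1}^{-M}.
\]
For large $r_*$, the bounds on $\kappa_0,\dots,\kappa_j$ yield \eqref{eq:sum} at step $j+1$.

Next we improve the exponent. Suppose that $\delta_j=O(r_j^{-p})$ uniformly in $j$, for some $p\geq M$. Since $C\leq p/4$ and $g$ is rapidly decaying, \eqref{eq:iter} gives
\[
\delta_{j+1}=O(r_j^{-7p/4})=O(r_{j+1}^{-7p/6}).
\]
Hence $p$ can be replaced by $7p/6$. It follows that $\delta_j$ and $\kappa_j$ are $O(r_j^{-p})$ for every $p$. In the situation of the last claim of the proposition, $f$ is independent of $R=r_0$ and $\delta_0$ is negligible. These bounds are then uniform in $R$ as well.

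Finally, let $K(t)=2^{j+1}K_j$ for $1-2^{-j}\leq t<1-2^{-j-1}$. Since $2^j\leq r_j$, we have $\nor{K}_p\leq C_p\sup_jr_j^{p+d+1}\kappa_j$. This is finite, and it is negligible in the situation just mentioned. By continuity of the evolution in time,
\[
\psi\circ\alpha_K(q_y)=\lim_{j\to\infty}\psi_j(q_y)=0 .
\]
This completes the proof. \qed

\end{document}
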